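# Lifetime of quantum many-body scars at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that scar revivals survive a finite preparation temperature in the PXP model but not in the spin-1 XY model, and has linked this to the number of su(2) representations in the spectrum. Here we treat the problem rigorously for local observables in arbitrarily large systems. We prove that both models retain their zero-temperature dynamics for a time exponential in the inverse temperature $\beta$. For the nonintegrable nearest-neighbor XY chain, prepared with an energy penalty on the state $|0\rangle$, we obtain the exact low-temperature decay law of the revivals, $\exp[-128Je^{-2\beta}t/(3\pi^2)]$. If $|0\rangle$ is excluded from the preparation, a two-site observable oscillates forever whenever $\beta>\frac12\ln5$. Finally, we prove that additional representations of an on-site su(2) algebra shield the revivals: polynomially many scar states suffice to make the activation energy of the lifetime arbitrarily large.

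## I. Introduction

Experiments on Rydberg atom chains have shown that an interacting system can oscillate for long times when started from a special state [1]. The oscillations are due to atypical eigenstates known as quantum many-body scars (QMBSs) [2]. These are approximate in the PXP model, which describes the experiment, and exact in models such as the spin-1 XY magnet [3].

Since no initial state is prepared perfectly, it matters whether revivals tolerate a finite temperature. Desaules, Gustafson, Li, Papić and Halimeh [4] addressed this with exact diagonalization and a quantum processor. They found robust revivals in the PXP model. In the XY model, their data followed an approximation in which only the ground state of the preparation Hamiltonian contributes, so that the signal vanishes exponentially with system size. They conjectured that multiple su(2) representations explain the difference, and proposed testing this in models where the number of representations can be tuned.

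The rigorous lifetime estimates we know of concern a different imperfection, a perturbation of the Hamiltonian of strength $\lambda$. They are lower bounds, of order $\lambda^{-1/(d+1)}$ [5] and $\lambda^{-1/d}$ [6] in $d$ dimensions. Errors in the PXP initial state have been studied numerically [7]. Other work has related persistent oscillations to pseudolocal dynamical symmetries [8] and found further scar towers in the XY model [9].

In this work we show that local revivals of the XY model are robust at low temperature, for every system size. For the nearest-neighbor chain we determine their decay exactly and identify an oscillation that never decays. We also prove a quantitative version of the su(2) conjecture for on-site algebras, and show that it fails for nonlocal ones.

Section II defines the protocol and gives a general bound. Sections III and IV treat the XY and PXP models, and Sec. V treats multiple representations. Section VI discusses what remains open. The longer proofs are in the Appendices.

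## II. Finite-$T$ quench protocol and a general bound

Consider $N$ finite-dimensional spins on a $d$-dimensional cubic lattice. The preparation Hamiltonian $H_{\rm i}$ is a sum of single-site terms, each with a unique ground state of zero energy. We call its product eigenstates *configurations*, and call an excited site a *defect*. The configuration without defects is $|\psi_0\rangle$.

As in Ref. [4], the system starts in $\rho_\beta=e^{-\beta H_{\rm i}}/Z$ and evolves with $H_{\rm f}$. We assume that $H_{\rm f}$ is a sum of local terms of bounded range and norm. For $t\ge0$ we write
$$\langle O\rangle_\beta(t)={\rm Tr}[\rho_\beta O(t)],\qquad O(t)=e^{iH_{\rm f}t}Oe^{-iH_{\rm f}t}.$$
A *local observable* has $\|O\|\le1$ and support of fixed size. Positive constants $C,c$ never depend on $N$, $\beta$ or $t$.

**Result 1.** If the initial state is a mixture of configurations in which each site is a defect with probability at most $\epsilon$, then every local observable obeys
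$$|\langle O\rangle_\beta(t)-\langle O\rangle_\infty(t)|\le C\epsilon(1+t)^d. \tag{1}$$

The proof, in Appendix A, uses the Lieb–Robinson bound [10] in the spirit of Ref. [5]. A local measurement is affected only by defects within its light cone. The weight $1/Z$ of the state with no defects anywhere is therefore not the relevant quantity in a large system.

## III. Spin-1 XY model

We take an open chain with $J,h>0$ and
$$H_{XY}=J\sum_j e_{j,j+1}+J_3\sum_j e_{j,j+3}+h\sum_jS^z_j+D\sum_j(S^z_j)^2, \tag{2}$$
where $e_{jl}=S^x_jS^x_l+S^y_jS^y_l$. Define
$$X_j=-(-1)^j[(S^x_j)^2-(S^y_j)^2],\quad Y_j=-\tfrac i2[S_j^z,X_j],\quad n_j=1-(S_j^z)^2.$$
The operators $X_j,Y_j,S^z_j$ act as Pauli matrices on $|\pm1\rangle$ and annihilate $|0\rangle$, which we call a *hole*. The preparation Hamiltonian is
$$H_{\rm i}=\sum_j(1-X_j+Vn_j),\qquad 0\le V\le\infty. \tag{3}$$
A hole costs energy $1+V$, and a *flip*, $X_j=-1$, costs energy $2$. The main text of Ref. [4] uses $V=0$. Its Appendix C uses a large penalty to approach the hole-free ensemble, which is our $V=\infty$.

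Up to a phase, the ground state evolves into the product state $|\psi(t)\rangle=e^{-iht\sum_jS^z_j}|\psi_0\rangle$, with period $\tau=\pi/h$ [3]. We monitor
$$m_\beta(t)=\frac1N\sum_j\langle X_j\rangle_\beta(t).$$
For $V=0$ this is minus the observable $\delta h$ of Ref. [4]. The lifetime $t_\delta$ is the first revival time $k\tau$ at which $m_\beta<1-\delta$.

For all $J_3$ and $D$, Eq. (1) gives
$$|m_\beta(t)-\cos2ht|\le Ce^{-\beta\Delta}(1+t),\qquad\Delta=\min(1+V,2). \tag{4}$$
Thus $t_\delta\ge c\,\delta\, e^{\beta\Delta}$ at low temperature. The ground-state approximation, Eq. (5) of Ref. [4], instead predicts $m_\beta(k\tau)=1/Z$, which vanishes as $N\to\infty$. Equation (4) rules this out, including for the parameters of that work. The likely reason for the numerical agreement there is that the chain, with $N=9$, is shorter than the light cone at the first revival.

We next determine how the revivals decay. We set $J_3=0$, where the chain is still nonintegrable but has a hidden, nonlocal SU(2) symmetry [3,11,12]. We allow this symmetry to be broken by taking
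$$H_{\rm f}=H_{XY}|_{J_3=0}+\sum_jW_j. \tag{5}$$
Here $W_j$ is any Hermitian operator of bounded norm on sites $j,\dots,j+R$ that annihilates states with fewer than three holes on those sites. An example is $n_jn_{j+1}n_{j+2}S^z_{j+3}$. The $W_j$ preserve the scars and need not be weak.

**Result 2.** Let $D=0$ and $V>1$ in Eqs. (3) and (5), and put $L=e^{2\beta}$. Let $I$ be an interval of fixed length whose distance from the ends of the chain, divided by $L$, diverges as $\beta\to\infty$. Then the reduced state on $I$ is
$$\rho_I(t)=\frac{1+e^{-\Gamma t}}2\,\psi_I(t)+\frac{1-e^{-\Gamma t}}2\,\psi_I(t+\tau/2)+o(1), \tag{6}$$
$$\Gamma=\frac{128}{3\pi^2}\,J e^{-2\beta}, \tag{7}$$
where $\psi_I(t)$ is the restriction of $|\psi(t)\rangle\langle\psi(t)|$ to $I$. For each fixed $S$, the error vanishes in trace norm as $\beta\to\infty$, uniformly in $0\le t\le SL$. In particular, if $N/L\to\infty$,
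$$m_\beta(t)=e^{-\Gamma t}\cos 2ht+o(1). \tag{8}$$

Hence $t_\delta\sim-\Gamma^{-1}\ln(1-\delta)$ for every $0<\delta<1$, and the time scale in Eq. (1) is optimal in one dimension.

The proof is in Appendices B and C. Each flip splits into two holes that move apart, and between them the oscillation is shifted by half a period. The sign of the local signal is set by the parity of the number of holes that have passed. This is the mechanism of the semiclassical theory of Sachdev and Young for Ising chains [13]. Here we derive it from the Schrödinger equation, around a state in the middle of the spectrum.

For $D\ne0$ two holes can bind. We can then still compute the initial decay rate (Appendix D).

**Result 3.** Let $V>1$ and let $D$ be arbitrary in Eq. (5). If $\beta\to\infty$, $N/L\to\infty$ and $k\tau/L\to s>0$, then
$$\limsup|m_\beta(k\tau)-1+\gamma_Ds|\le Cs^2, \tag{9}$$
where
$$\gamma_D=\frac{8J}{\pi^2}\int_{-\pi}^{\pi}\!dK\int_0^\pi\! dq\,\frac{\cos(K/2)\sin^3q}{1-2b\cos q+b^2},\qquad b=\frac{D}{J\cos(K/2)}. \tag{10}$$

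Since $\gamma_D>0$, Eqs. (4) and (9) give $t_\delta=\Theta(e^{2\beta})$ for all sufficiently small $\delta$. At $D=0$, Eq. (10) equals $128J/(3\pi^2)$, in agreement with Eq. (7).

Equation (6) shows that the decay of $m_\beta$ is not thermalization, because the local state remains a mixture of scar states. An observable of period $\tau/2$ cannot distinguish the two. This suggests considering
$$B=\frac1{N-1}\sum_{j=1}^{N-1}(X_jX_{j+1}-Y_jY_{j+1}).$$

**Result 4.** Let $J_3=0$, $W_j=0$ and $V=\infty$. For all $D$, $N\ge2$, $\beta$ and $t$,
$$\langle B\rangle_\beta(t)=a(t)\cos4ht,\qquad a(t)\ge1-\frac{N}{N-1}\,\frac6{1+e^{2\beta}}. \tag{11}$$
At finite $V$, the expectation value differs from this by at most $Ce^{-(1+V)\beta}(1+t)$.

For $\beta>\frac12\ln5\approx0.80$, an initial state with extensive entropy therefore oscillates forever in the thermodynamic limit. The proof, in Appendix B, uses a conserved quantity that contains a string, of the kind studied in Ref. [14].

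## IV. The PXP model

For even $N$, take
$$H_{\rm f}=\sum_jP_{j-1}\sigma^x_jP_{j+1},\qquad H_{\rm i}=\sum_j[1+(-1)^j\sigma^z_j],$$
with $P_j=(1-\sigma_j^z)/2$. The Gibbs state is restricted to configurations without adjacent up spins. It is not a product state, but Result 1 only needs the defect probability on each site.

A defect on an even site can be removed without violating the constraint, so its probability is at most $e^{-2\beta}$. For a defect on an odd site, reset that site and its neighbors to their Néel values. The resulting configuration is allowed. It has at most four preimages, each with relative weight at most $e^{-2\beta}$. Hence $\epsilon\le4e^{-2\beta}$, and the staggered magnetization obeys
$$|\langle M_S\rangle_\beta(t)-\langle M_S\rangle_\infty(t)|\le Ce^{-2\beta}(1+t). \tag{12}$$
Every revival of $M_S$ from the Néel state thus survives at low temperature, uniformly in $N$. This is the observable measured on eight qubits in Ref. [4].

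## V. Models with multiple su(2) representations

Let $Q^\alpha=\sum_jq_j^\alpha$ be su(2) generators built from single-site representations, in any dimension $d$. Assume that the largest eigenvalue of each $q^x_j$ is nondegenerate, and let $Q_{\max}$ be the sum of these eigenvalues. We prepare the system with
$$H_{\rm i}=2(Q_{\max}-Q^x).$$
For $(q^x,q^y,q^z)=(X,Y,S^z)/2$ this is Eq. (3) with $V=0$.

Let $\mathcal V_\ell$ be the span of all multiplets with total spin greater than $Q_{\max}-\ell$. Suppose that the spectrum generating relation [15] holds on this subspace:
$$\big([H_{\rm f},Q^\pm]\mp\omega Q^\pm\big)\mathcal V_\ell=0. \tag{13}$$
The usual scar tower corresponds to $\ell=1/2$.

**Result 5.** Under Eq. (13), every local observable obeys
$$\Big|\langle O\rangle_\beta(t)-{\rm Tr}\big[Oe^{-i\omega Q^zt}\rho_\beta e^{i\omega Q^zt}\big]\Big|\le Ce^{-2\beta\ell}\,t(1+t)^d. \tag{14}$$

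The precession is therefore undamped up to times of order at least $e^{2\beta\ell/(d+1)}$. The proof is in Appendix E.

Any $\ell$ with $2\ell\in\mathbb N$ can be realized in a spin-1 chain by projector embedding [16]:
$$H_{\rm f}=h\sum_jS^z_j+\sum_jK_j+\sum_j\Pi_jA_j\Pi_j. \tag{15}$$
Here the $K_j$ are local terms commuting with all $Q^\alpha$, and the $A_j$ are arbitrary bounded Hermitian operators on blocks of $r>2\ell$ sites. The projector $\Pi_j$ selects block spin at most $r/2-\ell$. By addition of angular momenta, $\Pi_j\mathcal V_\ell=0$, so Eq. (13) holds with $\omega=2h$.

Each multiplet in $\mathcal V_\ell$ has at most $N+1$ states, and its highest $Q^x$ vector has at most $2\ell-1$ defects. Thus $O(N^{2\ell})$ embedded states guarantee a lifetime of order at least $e^{\beta\ell}$.

The on-site form of the generators cannot be dropped. At $J_3=0$, all $3^N$ eigenstates of $H_{XY}$ can be organized into multiplets of the hidden su(2), with level spacing $2h$ (Appendix B). If these were multiplets of $Q^\alpha$, then $m_\beta$ would be undamped for every $V$. Instead, Eq. (8) shows that it decays on the shortest time scale allowed by Eq. (4).

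## VI. Conclusions and discussion

Low-temperature robustness of local revivals follows from locality alone, and is shared by the PXP and XY models. The algebraic structure affects how long the revivals last. Additional on-site multiplets raise the guaranteed activation energy. The nonlocal multiplets of the XY chain do not protect the oscillation at frequency $2h$, but they protect the one at $4h$ indefinitely when the preparation is free of holes.

Several questions remain open. For $J_3\neq0$ or $V\le1$, we have proved only the lower bound on the lifetime that follows from Eq. (4). We have not shown that the exponent in Eq. (14) is optimal. That bound also does not apply to the inexact algebra of the PXP model, so it does not explain the high-temperature PXP data of Ref. [4]. Finally, we make no claim about the Loschmidt echo, which is a global quantity.

## Appendix A: Light-cone estimates

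Let $O$ be a local observable supported on $I$. The Lieb–Robinson bound [10] provides constants $C_0,\mu,v>0$ such that
$$\|[O(t),U]\|\le C_0e^{-\mu(r-vt)}$$
for every unitary $U$ supported on a set $\Omega$ at distance $r$ from $I$.

Averaging $UO(t)U^\dagger$ over all such $U$ gives an operator that acts trivially on $\Omega$. It differs from $O(t)$ by at most the same bound. Consequently, any operator $\eta$ with ${\rm Tr}_\Omega\,\eta=0$ satisfies
$$|{\rm Tr}[O(t)\eta]|\le\|\eta\|_1\,w(r,t),\qquad w(r,t)=\min\{1,C_0e^{-\mu(r-vt)}\}. \tag{A1}$$
Writing $r_x$ for the distance of site $x$ from $I$, we have $\sum_xw(r_x,t)\le C(1+t)^d$.

Two configurations $a,b$ can be connected by changing one site at a time. Each step changes the density matrix by an operator of trace norm 2 whose partial trace over that site vanishes. Hence
$$|\langle a|O(t)|a\rangle-\langle b|O(t)|b\rangle|\le2\sum_{x:\,a_x\ne b_x}w(r_x,t). \tag{A2}$$
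Taking $b=\psi_0$ and averaging over $a$ proves Eq. (1). The PXP Hamiltonian is defined on the full tensor-product space, so the intermediate configurations need not obey its constraint.

## Appendix B: Particle representation of the XY model

### 1. The mapping

Let
$$|{\rm s}\rangle=\frac{|{+1}\rangle+|{-1}\rangle}{\sqrt2},\qquad|{\rm a}\rangle=\frac{i(|{+1}\rangle-|{-1}\rangle)}{\sqrt2}.$$
The only nonzero matrix elements of $e_{j,j+1}$ in this basis equal 1 and connect
$${\rm s}0\leftrightarrow0{\rm s},\qquad{\rm a}0\leftrightarrow0{\rm a},\qquad00\leftrightarrow{\rm ss},\qquad00\leftrightarrow{\rm aa}.$$
Label configurations by the eigenvalues $\sigma_j\in\{1,0,-1\}$ of $X_j$. Then $\sigma_j=1$ means ${\rm s}$ on odd sites and ${\rm a}$ on even sites. The moves become $(\sigma,0)\leftrightarrow(0,-\sigma)$ and $(0,0)\leftrightarrow(\sigma,-\sigma)$, with $\sigma=\pm1$.

Now define occupation numbers $\nu_j\in\{0,1,2\}$ recursively by
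$$\sigma_j=(1-\nu_j)(-1)^{\sum_{l<j}\nu_l}. \tag{B1}$$
This bijection is a transformation of Kennedy–Tasaki type [17]. Holes are the sites with $\nu_j=1$, and $\psi_0$ is the vacuum. In a configuration without holes, each flip is a doubly occupied site. The moves become
$$10\leftrightarrow01,\qquad21\leftrightarrow12,\qquad11\leftrightarrow02,\qquad11\leftrightarrow20,$$
and no other $\nu_l$ changes. Thus $H_{\rm ex}=J\sum_je_{j,j+1}$ moves one particle to a neighboring site with amplitude $J$, subject to $\nu_j\le2$. The $D$ term assigns energy $-D$ to each singly occupied site, up to a constant.

Both terms conserve $\mathcal N=\sum_j\nu_j$ and $\sum_jS^z_j$. Since
$$N-\mathcal N=\sum_jX_j\prod_{l<j}(-1)^{n_l},$$
the operators $(N-\mathcal N)/2$ and $\sum_jS_j^z/2$ generate an su(2) algebra. This is the hidden symmetry of Ref. [11]. The field splits each of its multiplets with spacing $2h$.

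From now on we remove the field by passing to the rotating frame. The $W_j$ become time dependent, but keep their norms and supports and still annihilate states with fewer than three holes.

### 2. Proof of Result 4

At $V=\infty$ the initial state commutes with $\mathcal N$, and $\langle\mathcal N\rangle=2N/(1+e^{2\beta})$. Both properties hold at all times in the rotating frame. In that frame, $B_j=X_jX_{j+1}-Y_jY_{j+1}$ becomes
$$B_j\cos4ht-(X_jY_{j+1}+Y_jX_{j+1})\sin4ht.$$
The operator $X_j$ is diagonal, while $Y_j$ changes $\nu_j$ by $\pm2$ and no other occupation. The second term therefore has zero expectation value, and only the number-conserving part $B'_j$ of $B_j$ contributes.

The operator $B_j'$ commutes with $\nu_j+\nu_{j+1}$. It equals 1 on an empty bond, equals 0 on a bond with one particle, and is never below $-2$. Hence
$$B'_j\ge1-\tfrac32(\nu_j+\nu_{j+1}).$$
Summing over bonds gives $a(t)\ge1-3\langle\mathcal N\rangle/(N-1)$, which is Eq. (11).

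The ensemble at finite $V$ is obtained from this one by independently replacing each site with a hole, with probability at most $e^{-(1+V)\beta}$. Equation (A2) gives the stated correction.

## Appendix C: Low-temperature limit

Here we prove Result 2. By compactness, it suffices to consider an arbitrary sequence with $\beta\to\infty$ and $t/L\to s\in[0,S]$. The chain and the $W_j$ may vary along the sequence. We place the left end of $I$ at the origin.

### 1. Reduction to finitely many flips

Put $A=(v+2J)S+1$. By Eq. (A2), removing all defects outside $[-AL,AL]$ changes $\rho_I(t)$ by $o(1)$. The probability of a hole inside this window is $O(Le^{-(1+V)\beta})$, which vanishes because $V>1$.

Each remaining configuration with $f$ flips has probability
$$L^{-f}\big(1+L^{-1}+e^{-(1+V)\beta}\big)^{-2AL+O(1)}=L^{-f}\big(e^{-2A}+o(1)\big).$$
Therefore
$$\rho_I(t)=e^{-2A}\sum_{f\ge0}\int_{-A<u_1<\dots<u_f<A}d^fu\;\rho_I^{(u)}(t)+o(1), \tag{C1}$$
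where $\rho^{(u)}$ evolves from flips at the sites $\lfloor Lu_a\rfloor$. By dominated convergence, we need only find its limit for fixed $f$ and fixed, distinct, nonzero $u_a$.

### 2. Comparison with free fermions

Order the $M=2f$ particles as $x_1\le\dots\le x_M$, and set $y_p=x_p+p$. Then $y_1<\dots<y_M$. Without the restriction $\nu_j\le2$, the particles would form the phase model [18], which this shift maps to free fermions. Let $H_0$ be the Hamiltonian of these fermions on $\mathbb Z$, with hopping amplitude $J$. Their velocity is $v_k=-2J\sin k$.

Call $y$ *admissible* if all $x_p$ lie in the chain and no three coincide. Let $\Pi$ project onto admissible $y$. Let $T$ map an admissible $|y\rangle$ to the corresponding spin configuration and annihilate the others. Appendix B gives
$$H_{\rm ex}T=TH_0\Pi.$$
For any solution of $i\partial_t\Phi=H_0\Phi$, it follows that
$$\Big(i\partial_t-H_{\rm ex}-\sum_jW_j(t)\Big)T\Phi=TH_0(1-\Pi)\Phi-\sum_jW_j(t)T\Phi.$$

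Let $\mathcal B$ be the set of $y$ for which some $x_p$ is outside the chain, or three $x_p$ lie within distance $R$ of each other. The linear map on the right annihilates $|y\rangle$ unless $y\in\mathcal B$. On each $|y\rangle$ its value has bounded norm, because at most $M(R+1)$ of the $W_j$ act nontrivially. If $U(t)$ is the true rotating-frame propagator, Duhamel's formula gives
$$\|U(t)T\Phi(0)-T\Phi(t)\|\le C_M\int_0^tdt'\sum_{y\in\mathcal B}|\Phi(y,t')|. \tag{C2}$$

### 3. Absence of three-body collisions

Let $y^0$ be the initial configuration. For a smooth function $\chi$ on the $M$-torus, consider the free solution
$$\Phi_\chi(y,t)=\sum_{\pi\in S_M}{\rm sgn}(\pi)\int\frac{d^Mk}{(2\pi)^M}\,\chi(k)e^{i\phi_\pi},$$
$$\phi_\pi=\sum_p\big[k_p(y_{\pi(p)}-y^0_p)-2Jt\cos k_p\big].$$
We have $\Phi_1(0)=|y^0\rangle$ and, by Plancherel's theorem, $\|\Phi_1(t)-\Phi_\chi(t)\|\le M!\,\|1-\chi\|_2$.

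Associate to $k$ the straight trajectories $\xi_p(s')=u_{\lceil p/2\rceil}+s'v_{k_p}$. The set of $k$ for which three trajectories meet at some $s'\in[0,S]$ is closed, by compactness.

This set also has measure zero. Among any three trajectories, two start at different points. Given their momenta, these two meet at most once, at a positive time. The third passes through that meeting point for at most two values of its momentum.

We can therefore choose $\chi$ supported away from this set, with $\|1-\chi\|_2$ arbitrarily small. By compactness there is $\eta>0$ such that, on the support of $\chi$, any three trajectories span a distance at least $\eta$ at every $s'\in[0,S]$.

For $t'\le SL$, the phase satisfies
$$\partial_{k_p}\phi_\pi=y_{\pi(p)}-L\xi_p(t'/L)+O(1).$$
If three $x_p$ lie within distance $R$, this gives $|\nabla\phi_\pi|\ge\eta L/3$ for large $L$. If $|y|$ exceeds a sufficiently large multiple of $L$, it gives $|\nabla\phi_\pi|\ge|y|/2$. The second case includes every $y$ with a particle outside the chain. Thus
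$$|\nabla\phi_\pi|\ge c(L+|y|)\qquad\text{for }y\in\mathcal B,\ k\in{\rm supp}\,\chi.$$

All higher derivatives of $\phi_\pi$ are $O(L)$. Integrating by parts $M+2$ times with $(i|\nabla\phi_\pi|^2)^{-1}\nabla\phi_\pi\cdot\nabla$ yields
$$|\Phi_\chi(y,t')|\le C_\chi(L+|y|)^{-M-2}\qquad\text{for }y\in\mathcal B.$$
The sum over $\mathcal B$ is $O(L^{-2})$, so the right side of Eq. (C2) is $O(L^{-1})$ for $\Phi_\chi$. Letting first $L\to\infty$ and then $\|1-\chi\|_2\to0$, we conclude that
$$\|U(t)T|y^0\rangle-T\Phi_1(t)\|\to0. \tag{C3}$$
In particular, the inadmissible part of $\Phi_1(t)$ has vanishing norm.

### 4. The local state

For a single free fermion, the position operator evolves as $\hat y(t)=\hat y+tv_k$. Fix a half-integer $z$ and translate the initial site $y^0_q$ to the origin. The operator $(\hat y(t)-z)/L$ then becomes $(\hat y+y_q^0-z+tv_k)/L$. It converges to $u_{\lceil q/2\rceil}+sv_k$ on finitely supported vectors, which form a common core.

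Convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of spectral projections onto intervals whose endpoints are not eigenvalues of the limit [19, Theorems VIII.24 and VIII.25]. Our limit operator is bounded, and zero is not an eigenvalue. Hence
$$G_{pq}:=\langle y^0_p|\,{\rm sgn}(\hat y(t)-z)\,|y^0_q\rangle=\int_{-\pi}^{\pi}\frac{dk}{2\pi}e^{ik(y^0_p-y^0_q)}\,{\rm sgn}(u_{\lceil q/2\rceil}+sv_k)+o(1). \tag{C4}$$

The limit of $G_{pp}$ does not depend on $z$. The probability of finding a fermion in any fixed interval therefore vanishes. So, with probability tending to one, $I$ is empty and the number of negative $x_p$ equals the number of negative $y_p$. By Eq. (B1), all $\sigma_j$ on $I$ then equal $(-1)^{\#\{p:\,y_p<0\}}$.

There is no coherence between the two uniform configurations on $I$. Exchanging them changes $\mathcal N$ by $\pm2|I|$, while $T\Phi_1(t)$ has a definite particle number. In the laboratory frame these configurations are $\psi_I(t)$ and $\psi_I(t+\tau/2)$. The difference of their weights is the expected parity, which for a Slater determinant is $\det G$ at $z=-1/2$.

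By the Riemann–Lebesgue lemma, entries of $G$ linking different flips vanish in the limit. Each flip leaves a $2\times2$ block with $|y^0_p-y^0_q|\le1$. For $s=0$ its determinant is 1. For $s>0$, put $\zeta=u_a/(2Js)$. If $|\zeta|\ge1$ the determinant is again 1.

If $|\zeta|<1$, the sign in Eq. (C4) is negative on an arc of length $2\arccos\zeta$. The diagonal entries are then $(2/\pi)\arcsin\zeta$, and the off-diagonal entries have modulus $(2/\pi)\sqrt{1-\zeta^2}$. The determinant is
$$F(\zeta)=\frac4{\pi^2}\big(\arcsin^2\zeta+\zeta^2-1\big).$$

Inserting the product of these determinants into Eq. (C1) and summing over $f$, the difference of the weights tends to
$$\exp\Big[-2Js\int_{-1}^1(1-F(\zeta))\,d\zeta\Big].$$
Since $\int_{-1}^1\arcsin^2\zeta\,d\zeta=\pi^2/2-4$, the integral equals $64/(3\pi^2)$. This proves Eqs. (6) and (7).

When $N/L\to\infty$, all but a vanishing fraction of sites are farther than $\sqrt{NL}$ from the ends. Averaging Eq. (6) over them gives Eq. (8).

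## Appendix D: XY model with single-ion anisotropy

Here we prove Result 3. Equation (C1) holds for every $D$, and for $s>0$ we may take $A=(v+1)s$. The term $f=0$ does not contribute to $1-m_\beta(k\tau)$. The terms $f\ge2$ have total weight at most $2A^2=O(s^2)$.

For $f=1$ there are two particles, so the $W_j$ do not act. By the Lieb–Robinson bound, we may extend both the chain and the sum over flip positions to $\mathbb Z$. Translation invariance turns this sum into a sum over observation sites. Equation (B1) gives
$$\sum_j(1-\sigma_j)=2\max(r,1),\qquad r=x_2-x_1.$$
Thus, at $t=k\tau$,
$$1-m_\beta(t)=\frac{2e^{-2A}}{L}\langle r(t)\rangle+O(s^2)+o(1). \tag{D1}$$

The total momentum $K$ is conserved and uniformly distributed on $(-\pi,\pi)$. At fixed $K$, the coordinate $r\ge0$ starts at zero and hops with amplitude $g=2J\cos(K/2)$, with a potential $2D$ at $r=0$.

Without the potential, the Green function at the origin is $G_0=e^{-iq}/g$ at energy $2g\cos q+i0$. With the potential it is $G_0/(1-2DG_0)$. The spectral measure of the initial state therefore consists of at most one bound state and the continuous part
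$$\frac2\pi\,\frac{\sin^2q\;dq}{1-2b\cos q+b^2},\qquad b=\frac{2D}g,\quad 0<q<\pi.$$

The bound state has $r/t\to0$. The potential has rank one, so the wave operators exist and are complete by the Kato–Rosenblum theorem [19, Vol. III]. The continuous part thus evolves asymptotically freely, with $r/t\to2g\sin q$ in distribution. The means converge as well, because $\langle r(t)^2\rangle^{1/2}\le4Jt$.

Averaging over $q$ and $K$ gives $2\langle r(t)\rangle/t\to\gamma_D$. Substitution into Eq. (D1) proves Eq. (9).

## Appendix E: Shielding by on-site multiplets

Here we prove Result 5. Write $H'=H_{\rm f}-\omega Q^z$, and let
$$H_{\rm i}(s)=e^{-i\omega Q^zs}H_{\rm i}e^{i\omega Q^zs},\qquad\rho^0(s)=e^{-\beta H_{\rm i}(s)}/Z.$$
Differentiating ${\rm Tr}[O(t-s)\rho^0(s)]$ with respect to $s$ gives
$${\rm Tr}[O\rho^0(t)]-\langle O\rangle_\beta(t)=i\int_0^tds\,{\rm Tr}\big(O(t-s)[H',\rho^0(s)]\big). \tag{E1}$$

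Fix $s$. Let $a,b$ denote configurations of $H_{\rm i}(s)$, with energies $E_a,E_b$. Let $\Omega_{ab}$ be the set of sites that are defects in $a$ or in $b$, and define the normal-ordered operators
$$M_{ab}=\bigotimes_{j\in\Omega_{ab}}|a_j\rangle\langle b_j|,$$
acting as the identity elsewhere. They form an operator basis, since on each site we have only replaced the ground-state projector by the identity.

Expand $H'=\sum\kappa_{ab}M_{ab}$. Because $H'$ is a sum of bounded local terms, only sets $\Omega_{ab}$ of bounded diameter occur. All coefficients except that of the identity are bounded uniformly in $N$ and $s$. Moreover,
$$[H',H_{\rm i}(s)]=\sum_{a,b}\kappa_{ab}(E_b-E_a)M_{ab}. \tag{E2}$$

We claim that every nonzero term in Eq. (E2) has $E_b\ge2\ell$. Suppose not, and choose a nonzero term with the smallest $E_b<2\ell$. The state $|b\rangle$ has spin component greater than $Q_{\max}-\ell$ along an axis in the $xy$ plane, so it lies in $\mathcal V_\ell$. By Eq. (13), the left side of Eq. (E2) annihilates it.

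On the right side, $M_{a'b'}|b\rangle\ne0$ only if $b'$ is obtained from $b$ by removing some of its defects. If $b'\ne b$, then $E_{b'}<E_b$, and the term vanishes by our choice of $b$. What remains is $\sum_{a'}\kappa_{a'b}(E_b-E_{a'})|a'\rangle\neq0$, a contradiction. Since $\kappa_{ba}=\kappa_{ab}^*$, every nonzero term also has $E_a\ge2\ell$.

The state $\rho^0(s)$ is a product state. With $\Omega=\Omega_{ab}$,
$$[M_{ab},\rho^0(s)]=\frac{e^{-\beta E_b}-e^{-\beta E_a}}{Z_\Omega}\;|a\rangle\langle b|_\Omega\otimes\rho^0_{\Omega^c}(s),$$
where $Z_\Omega\ge1$ is the partition function on $\Omega$. This vanishes if $E_a=E_b$. For every other term of $H'$, its trace norm is at most $e^{-2\beta\ell}$ and its partial trace over $\Omega$ is zero.

Each site belongs to a bounded number of these terms. Equation (A1) therefore bounds the integrand of Eq. (E1) by $Ce^{-2\beta\ell}(1+t-s)^d$. Integrating over $s$ proves Eq. (14).
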